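\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\fd{\mathfrak{d}}
\def\so{\mathfrak{so}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\bT{\mathbf{T}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\bW{\mathbf{W}}
\def\sfk{\mathsf{k}}
\def\sfp{\mathsf{p}}
\def\oo{\otimes}

\begin{document}

\begin{center}
{\Large \bf Three-dimensional gravity and quantised doubles:\\[4pt]
one $R$-matrix for relativistic, Carrollian\\[4pt] and post-Newtonian spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a quasitriangular quantum deformation, in closed form and to all orders, of every gauge algebra of 3d Chern--Simons gravity that consists of vectors and commuting scalars under the spatial rotation. The universal $R$-matrix is given by an operator-valued quantum dilogarithm, and its classical limit is compatible with the action. For each order of the post-Newtonian expansion this yields one quantised complex Drinfel'd double that depends polynomially on three physical parameters. The lowest order already contains the Lorentzian, Riemannian, Newtonian and Carrollian models, with no singular limit between them. We also determine exactly which of these algebras are real Drinfel'd doubles. At every post-Newtonian order this happens if and only if the cosmological constant is non-negative.
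\end{abstract}

\section{Introduction}

Quantum groups are natural candidates for the symmetries of quantum spacetime, and 3d gravity is the setting in which this idea can be tested most sharply. The theory is of Chern--Simons (CS) type \cite{AT,Witten}, its Poisson structure is encoded in a classical $r$-matrix \cite{FR}, and its combinatorial quantisation takes as input a quantum group with a universal $R$-matrix \cite{AGS}.

Ballesteros, Herranz and Meusburger \cite{BHM} showed that nine homogeneous spaces arise from the classical Drinfel'd double of one deformation of $\mathfrak{sl}(2,\RR)$, whose parameters give the cosmological constant and the speed of light $c$. Their construction is carried out for Lie bialgebras. At $c=\infty$ its pairing degenerates and its $r$-matrix diverges, and the analytic continuation it uses leaves open which of the doubles are real.

Much has been added since. The doubles of the (anti-)de Sitter and Poincar\'e algebras have been listed \cite{BHM2,BGH}, and more general $r$-matrices are studied in \cite{OS,KLT,Tr}. With two central extensions the Newtonian algebras become doubles as well \cite{PS1,PS2}; these were recovered as limits and their quantum groups constructed in \cite{BHN}. Hopf structures for the unextended kinematical algebras go back to \cite{BHOS}. Closed universal $R$-matrices are known in individual cases: $\mathfrak{sl}(2)$ \cite{Dr}, the oscillator and Euclidean algebras \cite{CGST}, and the 3d $\kappa$-Poincar\'e algebra, where a dilogarithm appears \cite{BHH}. Meanwhile the list of classical models has grown. It now includes all the kinematics of \cite{BLL} (see \cite{MPS}), an infinite tower of post-Newtonian theories \cite{OOTZ,GKPS}, and Maxwell-type theories \cite{CGRS}. Quantisations of their $r$-matrices exist by \cite{EK}, but to our knowledge none has been written down for the post-Newtonian tower.

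In this letter we treat these models together. We give a Hopf algebra and a universal $R$-matrix for \emph{any} gauge algebra made of vectors and commuting scalars. The formulas involve no contraction limit and no semisimplicity assumption. We then apply them to a polynomial family that contains the algebras of \cite{BHM}, their Carrollian partners and all post-Newtonian orders, and we settle the reality question for this family.

Section 2 introduces the gauge algebras. Section 3 constructs their quantum deformation, and Section 4 its $R$-matrix, star structure and relation to Drinfel'd doubles. Section 5 specialises the result to the individual spacetimes and determines the real doubles.

\section{Gravity in three dimensions}

A CS model is specified by a finite-dimensional real Lie algebra $\g$ and a non-degenerate, invariant, symmetric pairing $\langle\,,\rangle$. Let $\Omega\in\g\oo\g$ be the tensor dual to the pairing. A solution $r$ of the classical Yang--Baxter equation is \emph{compatible} with the model if $r+r_{21}=\Omega$ \cite{FR}. The algebra is a \emph{Drinfel'd double} if it is the vector space direct sum of two isotropic subalgebras. Dual bases of the two then give a compatible $r$-matrix $\sum x^i\oo X_i$.

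We say that $\g$ is of \emph{vector type} if it contains a rotation generator $J$ and splits into scalars, on which ${\rm ad}_J=0$, and vectors, on which ${\rm ad}_J^2=-1$, and if the scalars commute. The eigenspaces of ${\rm i}\,{\rm ad}_J$ then give a grading
\be\label{grading}
\g_\CC=\g_{-1}\oplus\g_0\oplus\g_1,\qquad [\g_0,\g_0]=[\g_1,\g_1]=[\g_{-1},\g_{-1}]=0 .
\ee
By invariance, the pairing is non-degenerate on $\g_0$ and puts $\g_1$ and $\g_{-1}$ in duality. Examples are $\so(3)\oo A$ and $\so(2,1)\oo A$, for a commutative unital algebra $A$ and any admissible pairing. The six algebras of Einstein gravity have $\dim A=2$ \cite{MS}, and the Maxwell algebra has $A=\RR[s]/(s^3)$.

Our main example depends on an integer $N\ge1$ and on real parameters $\alpha,\beta,\kappa$. It combines the ring description of \cite{MS,PS2} with the expansions of \cite{GKPS}. Set
$$
A=\RR[\theta,t]/\big(\theta^2-\alpha\beta,\ t^N(t-\kappa)\big),\qquad W=\RR[t]/\big(t^{N-1}(t-\kappa)\big),
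$$
and let $\tau:A\to\RR$ be the coefficient of $\theta t^N$. On $\cV=W\sfk\oplus W\sfp$ define an action of $A$ and a symmetric $A$-bilinear map $\nu:\cV\times\cV\to A$ by
$$
\theta\sfk=\alpha\sfp,\quad \theta\sfp=\beta\sfk,\qquad
\nu(\sfk,\sfk)=\alpha t,\quad \nu(\sfk,\sfp)=\theta t,\quad \nu(\sfp,\sfp)=\beta t .
$$
We describe planar vectors with a unit $j$, $j^2=-1$, distinct from the ${\rm i}$ of $\g_\CC$. The Lie algebra $\g^{(N)}$, of dimension $6N+2$, consists of scalars $J_f$, linear in $f\in A$, and vectors $Z\in\cV\oplus j\cV$, with
\be\label{family}
\begin{aligned}
&[J_f,J_g]=0,\qquad [J_f,Z]=jfZ,\qquad [Z,Z']=J_{{\rm Im}\,\nu(\bar Z,Z')},\\
&\langle J_f,J_g\rangle=\tau(fg),\qquad \langle J_f,Z\rangle=0,\qquad \langle Z,Z'\rangle=\tau({\rm Re}\,\nu(\bar Z,Z')).
\end{aligned}
\ee
One checks on $\sfk,\sfp$ that $\nu(v,w)x$ is totally symmetric in $v,w,x$, which gives the Jacobi identity for three vectors. The other Jacobi identities and the invariance follow from $A$-bilinearity. In the monomial basis the Gram determinant is $\pm1$, so the pairing \emph{never degenerates} and its inverse is polynomial in $\alpha,\beta,\kappa$.

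For $N=1$ put $J=J_1$, $H=J_\theta$, $S=J_{t-\kappa}$, $M=J_{\theta(t-\kappa)}$, $(K_1,K_2)=(\sfk,j\sfk)$ and $(P_1,P_2)=(\sfp,j\sfp)$. Then $S,M$ are central and
\be\label{cube}
\begin{array}{lll}
[J,K_a]=\epsilon_{ab}K_b, & [H,K_a]=\alpha\,\epsilon_{ab}P_b, & [K_1,K_2]=\alpha(\kappa J+S),\\[2pt]
[J,P_a]=\epsilon_{ab}P_b, & [H,P_a]=\beta\,\epsilon_{ab}K_b, & [P_1,P_2]=\beta(\kappa J+S),\\[2pt]
[K_a,P_b]=\epsilon_{ab}(\kappa H+M), & \langle J,M\rangle=\langle H,S\rangle=1, & \langle S,M\rangle=-\kappa,\quad\langle K_a,P_b\rangle=\delta_{ab}.
\end{array}
\ee
These are doubly extended kinematical algebras of the kind considered in \cite{MPS}. Take $\alpha=1$, $\beta=4\eta^2$ and $\kappa=-z^2=-1/c^2\neq0$. Then $K_a$, $P_a$, $-(J+S/\kappa)$ and $-(H+M/\kappa)$ span the algebra of \cite{BHM}, with its pairing divided by $z^2$, and $S,M$ split off orthogonally. For $\alpha=1$, $\kappa=0$ and general $N$ we obtain the post-Newtonian tower of \cite{GKPS}, where $N=2$, $\beta=0$ is extended Newtonian gravity \cite{OOTZ}.

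\section{Quantum deformations of the gauge algebras}

Let $\g$ be any algebra of vector type. Write $\g_1=\{E_v:v\in V\}$ and $\g_{-1}=\{F_\xi:\xi\in V^*\}$, with $\langle E_v,F_\xi\rangle=\xi(v)$. Let $T_i,T^i$ be dual bases of $\g_0$, acting on $V$ by $\rho_i,\rho^i$. These operators generate a commutative unital algebra $\cA\subset{\rm End}\,V$, which acts on $V^*$ by transposition. By invariance of the pairing, the non-zero brackets are
\be\label{classical}
[T_i,E_v]=E_{\rho_iv},\qquad [T_i,F_\xi]=-F_{\rho_i\xi},\qquad [E_v,F_\xi]=\textstyle\sum_i\xi(\rho^iv)\,T_i .
\ee
We will use
$$
C=\textstyle\sum_i\rho_i\oo\rho^i,\qquad \chi=\sum_i\rho_i\rho^i,\qquad \mu(v,\xi)=\sum_i\xi(\rho^iv)\,\rho_i\in\cA .
$$

The whole construction rests on one observation. The Jacobi identity for $E_v,E_w,F_\xi$ reads $\mu(v,\xi)w=\mu(w,\xi)v$, that is, $C\sigma=C$ for the flip $\sigma$ of $V\oo V$. As $C$ commutes with $\sigma$ and with $\cA\oo\cA$, we obtain for all $a\in\cA$
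\be\label{key}
C\sigma=\sigma C=C,\qquad (a\oo1)C=(1\oo a)C,\qquad \mu(av,\xi)=\mu(v,a\xi)=a\,\mu(v,\xi).
\ee
In particular $C^2=(\chi\oo1)C$. For a formal parameter $h$ we set
$$
q={\rm e}^{-h\chi},\qquad u=\frac{q-1}{\chi},\qquad [n]=1+q+\dots+q^{n-1},
$$
and it follows that
\be\label{expC}
{\rm e}^{-nhC}=1+\Big(\frac{q^n-1}{\chi}\oo1\Big)C,\qquad n\in\mathbb Z .
\ee
All such quotients stand for power series. The operator $\chi$ need not be invertible or diagonalisable.

With dual bases $v_l,\xi^l$ of $V,V^*$, we collect the generators into
$$
\bT=\textstyle\sum_iT_i\,\rho^i,\qquad \bG={\rm e}^{h\bT},\qquad \bE=\sum_lE_{v_l}\,\xi^l,\qquad \bF=\sum_lF_{\xi^l}\,v_l ,
$$
which take values in $\cA$, $\cA$, $V^*$ and $V$. In a product, generators are multiplied in the order written, while elements of $\cA$ act on $V$ or $V^*$ from either side. Subscripts $1,2,3$ label tensor factors of the algebra, and primes label independent copies of the value spaces.

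We define $U_h(\g)$ as the $h$-adically complete $\CC[[h]]$-algebra with the commutation rules of $\g_\CC$, except that
\be\label{qbracket}
[E_v,F_\xi]=\frac1h\,\xi\big(\sinh(h\bT)\,v\big),
\ee
and we set
\be\label{coproduct}
\Delta\bT=\bT_1+\bT_2,\qquad \Delta\bE=\bE_1+\bG_1\bE_2,\qquad \Delta\bF=\bF_1\bG_2^{-1}+\bF_2 .
\ee
The relations with $T_i$ give $\bT'\bE''=\bE''(\bT'+C)$, and similarly for $\bF$. Hence
\be\label{exchange}
\bG'\bE''={\rm e}^{hC}\,\bE''\bG',\qquad \bG'\bF''={\rm e}^{-hC}\,\bF''\bG' .
\ee
The checks below are halved by the map $\varpi:\bE\leftrightarrow\bF$, $\bT\mapsto-\bT$. It is an isomorphism onto the algebra built in the same way from $V^*$, and it turns $\Delta$ into $\Delta^{\rm op}$.

We first show that the deformation is flat. Modulo any power of $h$, the relations rewrite words in the order $F,T,E$. Each step lowers the number of letters $E,F$, or else the length, or else the lexicographic order. By the diamond lemma \cite{Berg}, the ordered monomials form a basis provided the Jacobi identities of triples of generators hold. Those containing a $T_i$ hold because $\rho_i$ commutes with $\bT$. For $E_v,E_w,F_\xi$ put $f(x)=\sinh(hx)/h$. The commutator $[[E_v,F_\xi],E_w]$ is the contraction of
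$$
\bE''\big(f(\bT'+C)-f(\bT')\big)(v\oo w)
$$
with $\xi$ in the first value space. The difference in brackets is a multiple of $C$. By (\ref{key}) the result is therefore symmetric in $v,w$, as required. The case $E,F,F$ follows from $\varpi$, and the remaining cases are trivial.

Next, $\Delta$ respects the relations. This is clear for those with $T_i$. From (\ref{exchange}) and (\ref{key}),
$$
[\Delta\bE',\Delta\bE'']=({\rm e}^{hC}-1)(1-\sigma)\big(\bE_1''\bG_1'\bE_2'\big)=0,
$$
and $\varpi$ gives the same for $\bF$. In $[\Delta\bE',\Delta\bF'']$, the terms $\bG_1'\bE_2'$ and $\bF_1''(\bG_2'')^{-1}$ commute, since the two tensor factors contribute ${\rm e}^{-hC}$ and ${\rm e}^{hC}$. The other terms give $\Delta$ of the right-hand side of (\ref{qbracket}), because
$$
(\bG_1-\bG_1^{-1})\bG_2^{-1}+\bG_1(\bG_2-\bG_2^{-1})=\bG_1\bG_2-\bG_1^{-1}\bG_2^{-1}.
$$
Coassociativity follows from $\Delta\bG=\bG_1\bG_2$, and the counit vanishes on the generators. A bialgebra deformation of $U(\g_\CC)$ always has an antipode. Here it sends $\bT,\bE,\bF$ to $-\bT,\,-\bG^{-1}\bE,\,-\bF\bG$. We have shown:

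\medskip
\noindent{\bf (I)} \emph{For every $\g$ of vector type, $U_h(\g)$ is a Hopf algebra and a flat deformation of $U(\g_\CC)$.}

\section{The universal $R$-matrix and the Drinfel'd double}

For commuting variables $x\in V$ and $y\in V^*$, put $X=\mu(x,y)$ and
\be\label{Phi}
\Phi(x,y)=\sum_{n\ge1}y\big(c_nX^{n-1}x\big),\qquad c_n=\frac{(2h)^n(-u)^{n-1}}{n\,[n]},\qquad \Theta={\rm e}^{\Phi}.
\ee
The series converges $h$-adically and is unchanged when the roles of $V$ and $V^*$ are exchanged. We will prove that
\be\label{R}
\cR=\cR_0\,\Theta(\bF_1,\bE_2),\qquad \cR_0=\exp\Big(h\textstyle\sum_iT_i\oo T^i\Big),
\ee
is a universal $R$-matrix. For $\dim V=1$, $\Phi$ is the quantum dilogarithm \cite{FK}, and (\ref{R}) reduces for $\mathfrak{sl}(2)$ to Drinfel'd's formula \cite{Dr}. The factorised shape of (\ref{R}) is that of double-bosonisation \cite{Majid}, and we use twisted derivations in the manner of \cite{Lusztig}. The new point is that (\ref{key}) allows $\Theta$ to be evaluated for arbitrary $\cA$.

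On polynomials in $x$, define $\cA$-valued homomorphisms $\gamma^\pm$ by the substitution $x\mapsto{\rm e}^{\mp hC}x$, where the second leg of $C$ acts on $x$. By (\ref{expC}),
$$
\gamma^\pm\,\xi(x)=\xi(x)+\frac{q^{\pm1}-1}{\chi}\,\mu(x,\xi).
$$
Define $V^*$-valued derivatives by
$$
D^\pm\,\xi(x)=\xi,\qquad D^\pm(fg)=D^\pm f\;\gamma^\pm g+f\,D^\pm g .
$$
They are well defined on commuting variables because $\mu(x,\xi)\zeta=\mu(x,\zeta)\xi$, which is the transpose of (\ref{key}). We need the identities
\be\label{lemma}
\gamma^+\Theta=(1+2huX)\,\Theta,\qquad D^+\Theta=2h\,\Theta\,y,\qquad D^-\Theta=2h\,(\gamma^-\Theta)\,y .
\ee

To prove them, note that the term $\Phi_n=y(c_nX^{n-1}x)$ is the diagonal of the multilinear form $y\big(c_n\,\mu(v_2,y)\cdots\mu(v_n,y)\,v_1\big)$. By (\ref{key}) this form is symmetric, and an element of $\cA$ can be moved from any argument to any other. Under $\gamma^+$ the $n$ factors ${\rm e}^{-hC}$ therefore combine into ${\rm e}^{-nhC}$. Under $D^+$, both legs of each $C$ act on arguments of the form, so $C$ acts as $\chi$, and the $n$ Leibniz terms carry the factors $1,q,\dots,q^{n-1}$. Using (\ref{expC}), we get
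$$
\gamma^+\Phi_n-\Phi_n=u\,[n]\,c_nX^n,\qquad D^+\Phi_n=[n]\,c_nX^{n-1}y .
$$
For $\gamma^-$ and $D^-$ one replaces $u[n]$ by $-uq^{-n}[n]$ in the first formula and $[n]$ by $q^{1-n}[n]$ in the second. Now $\sum_n[n]c_nX^{n-1}=\psi(X)$ with $\psi(X)=\log(1+2huX)/(uX)$. So, writing $w_\pm=\gamma^\pm\Phi-\Phi$,
\begin{align*}
w_+&=\log(1+2huX), & D^+\Phi&=\psi(X)\,y,\\
w_-&=-\log(1+2huX/q), & D^-\Phi&=\psi(X/q)\,y .
\end{align*}
The Leibniz rule, applied to the powers of $\Phi$, gives
$$
\gamma^\pm\Theta={\rm e}^{w_\pm}\Theta,\qquad D^\pm\Theta=\Theta\;\frac{{\rm e}^{w_\pm}-1}{w_\pm}\;D^\pm\Phi ,
$$
and (\ref{lemma}) follows by substitution.

We now check that $\cR\Delta=\Delta^{\rm op}\cR$. On $\bT$ this holds because $\Theta(ax,y)=\Theta(x,ay)$ for $a\in\cA$. For a polynomial $f$ in the components of $\bF$, relations (\ref{qbracket}) and (\ref{exchange}) give
$$
\bG^{\pm1}f=(\gamma^\pm f)\,\bG^{\pm1},\qquad [\bE,f]=\frac1{2h}\big(D^+f\;\bG-D^-f\;\bG^{-1}\big).
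$$
For $\Theta=\Theta(\bF_1,\bE_2)$, the identities (\ref{lemma}) then yield $[\bE_1,\Theta]=\Theta\,\bG_1\bE_2-\bG_1^{-1}\bE_2\,\Theta$. Equivalently,
$$
\Theta\,\Delta\bE=(\bE_1+\bG_1^{-1}\bE_2)\,\Theta=\cR_0^{-1}(\Delta^{\rm op}\bE)\,\cR_0\,\Theta ,
$$
where we used $\cR_0^{-1}\bE_1\cR_0=\bG_2^{-1}\bE_1$ and $\cR_0^{-1}\bE_2\cR_0=\bG_1^{-1}\bE_2$. This is the claim for $\bE$. The claim for $\bF$ follows because $\varpi\oo\varpi$ maps $\cR$ to $\cR_{21}$.

It remains to check the fusion rules. After the factors $\cR_0$ are moved to the left, $(\Delta\oo{\rm id})\cR=\cR_{13}\cR_{23}$ becomes
\be\label{fusion}
\Theta(\bW+\bF_2,y)=\Theta(\bW,y)\,\Theta(\bF_2,y),\qquad \bW=\bF_1\bG_2^{-1},\quad y=\bE_3 .
\ee
Let $\tilde\gamma,\tilde D$ be the analogues of $\gamma^+,D^+$ for the variable $y$. By (\ref{lemma}) and the symmetry of $\Phi$, we have $\tilde D\Theta=2h\,\Theta\,x$ and $\tilde\gamma\Theta=\gamma^+\Theta$. The components of $\bW+\bF_2=\Delta\bF$ commute, so the left-hand side of (\ref{fusion}) solves
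\be\label{ode}
\tilde DY=2h\,Y\,(\bW+\bF_2),\qquad Y|_{y=0}=1 .
\ee
The derivative of the right-hand side is
$$
2h\,\Theta(\bW,y)\,\Big(\bF_1\bG_2^{-1}\,(\gamma^+\Theta)(\bF_2,y)+\Theta(\bF_2,y)\,\bF_2\Big).
$$
Since $\bG_2^{-1}(\gamma^+\Theta)(\bF_2,y)=\Theta(\bF_2,y)\,\bG_2^{-1}$, this side solves (\ref{ode}) too. Modulo $h$, $\tilde D$ is the ordinary gradient. The lowest coefficient in $h$ of the difference of two solutions would thus be a polynomial in $y$ with zero gradient and zero constant term, so the two sides agree. Applying $\varpi$ gives $({\rm id}\oo\Delta)\cR=\cR_{13}\cR_{12}$. We have shown:

\medskip
\noindent{\bf (II)} \emph{For every $\g$ of vector type, $U_h(\g)$ is quasitriangular with universal $R$-matrix (\ref{R}). One has $\cR=1+2hr+O(h^2)$, where}
$$
r=\tfrac12\textstyle\sum_iT_i\oo T^i+\sum_lF_{\xi^l}\oo E_{v_l}
$$
\emph{is compatible with the CS action.}
\medskip

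The coefficients in (\ref{Phi}) can also be written as
\be\label{cn}
c_n=\frac{(2h)^n}{n}\Big(\frac{2\sinh(h\chi/2)}{\chi}\Big)^{n-1}\frac{\sinh(h\chi/2)}{\sinh(nh\chi/2)} ,
\ee
which is odd in $h$ and even in $\chi$. This has two consequences.

First, the deformation respects the reality conditions of gravity. Let $*$ be $-1$ on $\g$, and let $h^*=-h$. Choose the $T_i$ Hermitian. The $\rho_i$ are then self-adjoint for the Hermitian form $\langle E_v^*,E_w\rangle$, which identifies $V^*$ with $\bar V$. With this identification $\bT^*=\bT$, $\bE^*=\bF$ and $\bG^*=\bG^{-1}$. Relation (\ref{qbracket}) is even in $h$, so $*$ extends to an anti-involution of $U_h(\g)$. From (\ref{coproduct}) and (\ref{cn}),
\be\label{star}
\Delta(b^*)=(\Delta^{\rm op}b)^{*\oo*},\qquad \cR^{*\oo*}=\cR_{21}^{-1},\qquad b\in U_h(\g).
\ee
This is the type of star structure used in combinatorial quantisation \cite{AGS}.

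Second, whenever $\chi^2=0$ the $R$-matrix is given by the classical dilogarithm:
\be\label{dilog}
\Phi=2h\;y\Big(\frac{{\rm Li}_2(2h^2X)}{2h^2X}\,x\Big).
\ee

Finally, suppose that $\dim\g_0$ is even, and split $\g_0=L\oplus L'$ into isotropic subspaces with dual bases $\ell_a,\ell^a$. Then $\g_\CC$ is the Drinfel'd double of $\g_1\oplus L$, with dual subalgebra $\g_{-1}\oplus L'$. The element $\mathcal F=\exp(h\sum_a\ell_a\oo\ell^a)$ is built from commuting primitive generators and is therefore a twist \cite{Res}. The twisted $R$-matrix is
\be\label{double}
\mathcal F_{21}\,\cR\,\mathcal F^{-1}=1+2h\Big(\textstyle\sum_a\ell^a\oo\ell_a+\sum_lF_{\xi^l}\oo E_{v_l}\Big)+O(h^2),
\ee
so the twisted Hopf algebra quantises this double with its canonical $r$-matrix.

\section{Spacetimes and symmetry algebras of 3d gravity}

We return to the family $\g^{(N)}$. Here $V=\cV\oo\CC$ and $J_f$ acts on $V$ as $-{\rm i}f$. We may take $L$ and $L'$ to be spanned by the $J_{t^b}$ and the $J_{\theta t^b}$, respectively. The structure constants and the inverse pairing are polynomial in $\alpha,\beta,\kappa$. Hence so is every coefficient in $h$ of the relations, the coproduct, the twist and the $R$-matrix. The flat, Newtonian and Carrollian limits are obtained simply by setting a parameter to zero. Table 1 lists the spacetimes for $N=1$.

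\begin{table}[t]
{\footnotesize
\caption{The spacetimes described by $\g^{(1)}$. NH stands for Newton--Hooke. A dagger marks the cases without a real compatible $r$-matrix.}
\medskip
\begin{center}
\begin{tabular}{lllll}
\hline
 & & $\beta>0$ & $\beta=0$ & $\beta<0$\\ \hline
Riemannian & $\alpha=1,\ \kappa>0$ & three-sphere$^\dagger$ & Euclidean & hyperbolic\\
Newtonian & $\alpha=1,\ \kappa=0$ & oscillating NH$^\dagger$ & Galilei & expanding NH\\
Lorentzian & $\alpha=1,\ \kappa<0$ & anti-de Sitter & Minkowski & de Sitter\\
Carrollian & $\alpha=0,\ \kappa<0$ & AdS--Carroll & Carroll & dS--Carroll\\
Both limits & $\alpha=0,\ \kappa=0$ & para-Galilei & static & para-Galilei\\ \hline
\end{tabular}
\end{center}}
\end{table}

To compute $\chi$, let $p$ be a monic polynomial and pair $\RR[t]/(p)$ with itself through the top coefficient. The dual tensor is $(p(t_1)-p(t_2))/(t_1-t_2)$, and multiplying its two legs gives $dp/dt$. Applying this to both variables of $A$, and using $t^N=\kappa t^{N-1}$ on $V$, we find
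\be\label{chi}
\chi=-2\kappa\,\theta\,t^{N-1},\qquad \chi^2=4\alpha\beta\kappa^2\,t^{2N-2}.
\ee
For $N=1$, the quantum algebra of all the spaces in Table 1 is given by (\ref{qbracket}) and (\ref{coproduct}) with the $2\times2$ matrix
$$
\bT=-{\rm i}\begin{pmatrix}\kappa H+M&\beta(\kappa J+S)\\ \alpha(\kappa J+S)&\kappa H+M\end{pmatrix}.
$$

The double (\ref{double}) is complex. We now ask when $\g^{(N)}$ is a double over $\RR$. The answer is:

\medskip
\noindent{\bf (III)} \emph{The algebra $\g^{(N)}$ is a real Drinfel'd double if $\alpha\beta\le0$, or if $N=1$ and $\alpha\kappa<0$. In all other cases it has no real compatible $r$-matrix at all.}
\medskip

Let $\alpha\beta\le0$. Exchanging $(\alpha,\sfk)$ with $(\beta,\sfp)$ if necessary, we can write $\beta=-\alpha\omega^2$ with $\omega$ real. The vector $\mathsf n=\sfp+j\omega\sfk$ satisfies $\theta\mathsf n=j\omega\alpha\,\mathsf n$ and $\nu(\bar{\mathsf n},\mathsf n)=0$. By (\ref{family}),
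$$
{\rm span}\{J_{t^b}\}\oplus W[j]\,\sfk\qquad\text{and}\qquad{\rm span}\{J_{\theta t^b}\}\oplus W[j]\,\mathsf n
$$
are then complementary isotropic subalgebras. For $\alpha=1$ the first is the expanded Lorentz algebra, so this extends the doubles of \cite{BHM2,PS2} to all $N$. Next let $\alpha\beta>0$, $N=1$ and $\alpha\kappa<0$. Rescaling $P_a$ by $\alpha$ identifies $\g^{(1)}$, up to the scale of the pairing, with the orthogonal sum of the anti-de Sitter double of \cite{BHM} and the plane spanned by the central null elements $S,M$. This is again a double.

In the remaining cases $\alpha\beta>0$. The two eigenspaces of $\theta$ split $\g^{(N)}$ into orthogonal ideals. If $\kappa\ne0$, the coprime factors $t^N$ and $t-\kappa$ split these further. One of the resulting ideals, $\s$, is either $\so(3)$ (for $N=1$, $\alpha\kappa>0$) or the algebra with non-zero brackets
$$
[J^{(m)},K_a^{(n)}]=\epsilon_{ab}K_b^{(m+n)},\qquad [K_1^{(m)},K_2^{(n)}]=\pm J^{(m+n+1)} .
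$$
Its generators are $J^{(0)},\dots,J^{(d)}$ and $K_a^{(0)},\dots,K_a^{(d-1)}$, with higher ones set to zero. Here $d=N$ if $\kappa=0$ and $d=N-1$ otherwise, so $d\ge1$.

A real compatible $r$-matrix would project to one on $\s$. Viewed as an operator $\varrho$ on $\s$, it satisfies $\varrho+\varrho^\dagger=1$. The Yang--Baxter equation says that $\varrho$ and $\varrho-1$ are homomorphisms from the dual Lie algebra to $\s$ \cite{STS}. Their images $\s_\pm$ are therefore subalgebras of equal dimension with $\s_++\s_-=\s$.

We claim that $\s_\pm=\s$. For $\so(3)$ this is clear, since proper subalgebras have dimension at most one. In the other case $\fd=[\s,\s]$ is nilpotent of codimension one, and $\s/[\fd,\fd]=\mathfrak{iso}(2)$. Any subalgebra of $\mathfrak{iso}(2)$ of dimension at least two contains the translations $\fd/[\fd,\fd]$. So a subalgebra of $\s$ with an image of that dimension contains generators of $\fd$, and hence all of $\fd$. This applies to one of $\s_\pm$. Both then have codimension at most one, so it applies to both. They cannot both equal $\fd$, which proves the claim.

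Consequently $\varphi=(\varrho-1)\varrho^{-1}$ is an automorphism of $\s$. It is isometric because $\varrho+\varrho^\dagger=1$, and $\varphi-1=-\varrho^{-1}$ is invertible. This is impossible for $\so(3)$, whose automorphisms are rotations. In the other case $\varphi$ acts on $\s/\fd$ by $\pm1$, so the sign must be $-1$. Its action on $\fd/[\fd,\fd]$ then anticommutes with the rotation, and is a reflection multiplied by some $s>0$. The eigenvalues of $\varphi$ on $\fd$ are products of these eigenvalues $\pm s$, so $|\det\varphi|$ is a positive power of $s$. As $\varphi$ is isometric, $s=1$. Thus $\varphi$ has the eigenvalue $1$, a contradiction. This proves (III).

\medskip
The results for the different models can be collected as follows.
\begin{itemize}
\item For the curved \emph{Lorentzian and Riemannian spaces}, the operator $q$ has the eigenvalues $\exp(\pm2h\kappa\sqrt{\beta})$. They play the role of the deformation parameters of the two chiral halves. Only the three-sphere fails to give a real double, as expected for a compact algebra.

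\item For all \emph{flat and Carrollian spaces}, $\chi^2=0$ by (\ref{chi}), and the $R$-matrix is given by (\ref{dilog}). The dilogarithm found for the Poincar\'e algebra in \cite{BHH} is thus a general feature. The same formula holds for $\so(2,1)\oo\RR[s]/(s^n)$ with $n\ge2$ and the top-coefficient pairing, where $\chi$ is a multiple of $s^{n-1}$. This includes the Maxwell algebra.

\item For the \emph{Newtonian and post-Newtonian models} ($\alpha=1$, $\kappa=0$) we have $\chi=0$, and $X$ is a multiple of $t$. The dilogarithm therefore terminates:
$$
\Phi=\sum_{n=1}^{N}\frac{2^nh^{2n-1}}{n^2}\;y\big(X^{n-1}x\big).
$$
Each order in $1/c^2$ adds one term. At every order, a real double exists exactly when $\beta\le0$, that is, when the cosmological constant is non-negative. In particular, no real compatible $r$-matrix of anti-de Sitter gravity has a finite limit in the oscillating Newton--Hooke model.
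\end{itemize}

We close with the limits of these results. The parameter $h$ is formal, and we have not studied unitary representations. The quantised double (\ref{double}) is the one adapted to the grading (\ref{grading}). It differs from the real doubles in (III), including that of \cite{BHM}, whose quantum doubles we have not written out. Higher-spin and supersymmetric models are not of vector type, and it would be interesting to find the counterpart of (\ref{key}) for them.

\end{document}
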